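\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Thm}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Nm}{Nm}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\baselineskip=17pt

\title[Large odd order character sums]{A simple proof of the lower bound for odd order character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldmakher and Lamzouri proved that characters of a fixed odd order $g\geq 3$ and conductor $q$ can have sums as large as $\sqrt q(\log\log q)^{\frac g\pi\sin\frac\pi g-\epsilon}$. We give a short and elementary proof. Their main inequality follows, in a stronger form, from an exact computation of Fourier coefficients, and a counting argument replaces the higher reciprocity law in the construction of the characters.
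\end{abstract}
\subjclass[2020]{Primary 11L40}

\maketitle

\section{Introduction}

This note concerns large values of
\[
M(\chi):=\max_t\Big|\sum_{n\leq t}\chi(n)\Big|,
\]
where $\chi\md q$ is a primitive Dirichlet character and $q>1$. By the P\'olya--Vinogradov inequality $M(\chi)\ll\sqrt q\log q$. Under the Generalized Riemann Hypothesis (GRH), Montgomery and Vaughan \cite{MV} replaced $\log q$ by $\log\log q$, a size attained by Paley's quadratic characters \cite{Pa}. Granville and Soundararajan \cite{GS} found that the sums are smaller when $\chi$ has a fixed odd order $g\geq3$. Refining their work, Goldmakher \cite{Go} showed on GRH that in this case
\[
M(\chi)\ll_g\sqrt q(\log\log q)^{1-\delta_g+o(1)},
\qquad \delta_g:=1-\frac g\pi\sin\frac\pi g.
\]

Goldmakher and Lamzouri \cite{GL} proved unconditionally that this exponent cannot be lowered. Their proof rests on two results about the distance
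\[
\D(\chi,\psi;y):=\Big(\sum_{p\leq y}\frac{1-\re\chi(p)\overline{\psi}(p)}{p}\Big)^{1/2}.
\]

\begin{thma}[Theorem 1 of \cite{GL}]
If $\chi\md q$ is even, $\psi\md m$ is odd, and both are primitive, then
\[
M(\chi)+\sqrt q\gg\frac{\sqrt{qm}}{\phi(m)}\,\frac{\log\log q}{\log\log\log q}\,\exp\big(-\D(\chi,\psi;\log q)^2\big).
\]
\end{thma}

\begin{thmb}[Section 9 of \cite{Go}]
Given an odd $g\geq 3$ and $\epsilon>0$, there is an odd primitive character $\psi$ such that infinitely many primitive $\chi\md q$ of order $g$ satisfy $\D(\chi,\psi;\log q)^2\leq(\delta_g+\epsilon)\log\log\log q$.
\end{thmb}

The proof of Theorem A combines P\'olya's truncated Fourier expansion, a maximal inequality for partial sums of Fourier series, and a lower bound for the partial sums $\sum_{n\leq N}f(n)/n$ of a multiplicative function. Theorem B depends on a reciprocity law for $g$-th power residues. Lamzouri and Mangerel \cite{LM} later gave another route, through $L(1,\chi\overline\psi)$ and zero-density estimates, which removes the factor $\log\log\log q$ from Theorem A outside an exceptional set of characters. They, and subsequently Mangerel \cite{Ma} and Dong and Wang \cite{DW}, also made the factor $(\log\log q)^{o(1)}$ precise. Those arguments are considerably longer, and we do not pursue their refinements.

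Our aim is to simplify both halves of the proof. For the first, we compare $M(\chi)$ directly with an absolutely convergent Dirichlet series. Nothing is truncated, so none of the three steps listed above is needed.

\begin{Thm}\label{thm:1}
Let $\chi\md q$, with $q>1$, and $\psi\md m$ be primitive characters of opposite parity. For every $\delta>0$,
\begin{equation}\label{eq:L}
M(\chi)\geq\frac{\sqrt{qm}}{4\pi\phi(m)}\,\Big|\sum_{n=1}^\infty\frac{\chi(n)\overline\psi(n)}{n^{1+\delta}}\Big|.
\end{equation}
Consequently, for every $y\geq2$ and with an absolute implied constant,
\begin{equation}\label{eq:D}
M(\chi)\gg\frac{\sqrt{qm}}{\phi(m)}\,(\log y)\exp\big(-\D(\chi,\psi;y)^2\big).
\end{equation}
\end{Thm}

The case $y=\log q$ is Theorem A without the term $\sqrt q$ and without the loss of $\log\log\log q$. It also contains Theorem 2.5 of \cite{GS}, which was proved there on GRH.

For the second half, we build $\chi$ as a product of characters of prime conductor, using a pigeonhole count in place of reciprocity. This recovers the lower bound of \cite[Theorem 2]{GL} without appeal to Theorem B.

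\begin{Thm}\label{thm:2}
For every odd $g\geq3$ and every $\epsilon>0$, there are primitive characters $\chi$ of order $g$ and arbitrarily large conductor $q$ with
\[
M(\chi)\gg_{g,\epsilon}\sqrt q(\log\log q)^{1-\delta_g-\epsilon}.
\]
\end{Thm}

We assume only the basic properties of Gauss sums, the estimates of Chebyshev and Mertens (including Mertens' estimates in a fixed progression), for which see \cite{MVbook}, and the factorization of primes in a number field. Throughout, $p$ and $\ell$ denote primes and $e(x)=e^{2\pi ix}$.

\section{The key lemmas}

Theorem \ref{thm:1} requires only our first lemma. It expresses the classical fact that the multiplier $n^{-\delta}$ is bounded on $L^\infty$, uniformly in $\delta$. The use of a positive kernel in this problem goes back to \cite{Pa} and \cite{GL}.

\begin{lem}\label{lem:kernel}
Let $T$ be a bounded measurable function on $[0,1]$ whose coefficients $c(n):=\int_0^1T(x)\cos(2\pi nx)\,dx$ are $O(1/n)$. Then for every $\delta>0$,
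\[
\Big|\sum_{n=1}^\infty\frac{c(n)}{n^\delta}\Big|\leq2\sup|T|.
\]
\end{lem}

\begin{proof}
For $0<r<1$ let $k_r(x)=\sum_{n\geq1}r^{n-1}\cos(2\pi nx)$. The formula for the Poisson kernel gives
\[
1+2rk_r(x)=\frac{1-r^2}{|1-re(x)|^2}\geq\frac{1-r}{1+r}\geq1-2r.
\]
Thus $k_r\geq-1$. As $k_r$ has mean zero, $\int_0^1|k_r|\leq2$, and so
\[
\Big|\sum_{n\geq1}c(n)r^{n-1}\Big|=\Big|\int_0^1T(x)k_r(x)\,dx\Big|\leq2\sup|T|.
\]
Put $r=e^{-t}$ and average against the probability measure $e^{-t}t^{\delta-1}dt/\Gamma(\delta)$ on $(0,\infty)$. This replaces $r^{n-1}$ by $n^{-\delta}$. Termwise integration is permitted because $\sum|c(n)|n^{-\delta}<\infty$.
\end{proof}

The other two lemmas supply the characters for Theorem \ref{thm:2}. In both of them, all constants depend only on the odd integer $g\geq 3$.

\begin{lem}\label{lem:nonresidue}
There is a constant $C$ with the following property. Let $y\geq2$ be an integer, and let $N$ be a positive integer which is not a $g$-th power and has no prime factor exceeding $y$. Then $N$ is not a $g$-th power modulo some prime $\ell\equiv1\md g$ with $y<\ell\leq(CyN)^{g^2}$.
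\end{lem}

\emph{Remark.} The count below is the one behind Gallagher's larger sieve \cite{Ga}, which was carried over to number fields in \cite{EEHK}. Vaaler and Voloch \cite{VV} bound the least nonsplit prime by a related elementary method.

\begin{proof}
Let $\zeta=e(1/g)$, let $\nu$ be the only real root of $x^g-N$, and let $d\leq g^2$ be the degree of the splitting field $K=\Q(\zeta,\nu)$. Since $\nu$ is irrational, it has a nonreal conjugate, so $\Q(\nu)$ is not normal and cannot lie in the abelian field $\Q(\zeta)$. Hence $d\geq2\phi(g)$.

Choose a $\Q$-basis $\omega_1,\dots,\omega_d$ of $K$ among the algebraic integers $\zeta^i\nu^j$ with $0\leq i,j<g$. Put $X=CyN$, where $C$ is a positive integer, and consider the $H:=X^d$ numbers $a_1\omega_1+\dots+a_d\omega_d$ with $a_i\in\{1,\dots,X\}$. Let $\Delta\neq0$ be the product of $\alpha-\beta$ over all ordered pairs of distinct such numbers. Every conjugate of $\alpha-\beta$ has modulus at most $dXN$, so
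\begin{equation}\label{eq:upper}
H^{-2}\log|\Nm\Delta|\leq d\log(dXN)=\log(HN^d)+O(1).
\end{equation}

Suppose that $N$ is a $g$-th power modulo every prime $\ell\equiv1\md g$ in $(y,H]$. For such a prime, $x^g-N$ has $g$ distinct roots modulo $\ell$, so $\ell$ splits in $K$ into $d$ distinct prime ideals of norm $\ell$. Modulo any one of these ideals our $H$ numbers fall into at most $\ell$ classes. By the Cauchy--Schwarz inequality, the ideal therefore divides at least $H^2/\ell-H$ of the factors of $\Delta$. The estimates of Mertens and Chebyshev now give
\[
H^{-2}\log|\Nm\Delta|\geq d\sum_{\substack{y<\ell\leq H\\ \ell\equiv1\md g}}\Big(\frac1\ell-\frac1H\Big)\log\ell
=\frac d{\phi(g)}\log\frac Hy+O(1).
\]
Comparing with \eqref{eq:upper} and using $d\geq2\phi(g)$, we obtain $H\ll y^2N^d$, with a constant independent of $C$. As $H=(CyN)^d$, this is false once $C$ is large enough.
\end{proof}

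\begin{lem}\label{lem:prescribe}
Let $y\geq2$ be an integer, and for each $p\leq y$ let $z_p$ be a $g$-th root of unity, with $z_2=e(1/g)$. There is a primitive character $\chi\md q$ of order $g$ such that $\chi(p)=z_p$ for all $p\leq y$, and
\[
q>y,\qquad\log q\ll y^2.
\]
\end{lem}

\emph{Remark.} This is a weak effective form of the Grunwald--Wang theorem. Wang \cite{Wa} proves much more general ones by the same reduction to nonsplit primes, which he then locates using $L$-functions. A crude bound for $q$ suffices here, since only $\log\log q$ matters.

\begin{proof}
Let $G$ be the group of all tuples $(w_p)_{p\leq y}$ of $g$-th roots of unity, and let $B$ be a large constant. For each prime $\ell\equiv1\md g$ in $(y,e^{By}]$, fix a character $\chi_\ell\md\ell$ of order $g$, and put $v_\ell=(\chi_\ell(p))_{p\leq y}\in G$.

The $v_\ell$ generate $G$. Otherwise they all lie in the kernel of a character $(w_p)\mapsto\prod w_p^{a_p}$ of $G$, where $0\leq a_p<g$ and some $a_p\neq0$. Then $N=\prod p^{a_p}$ is not a $g$-th power, but it is one modulo each $\ell$, because $\chi_\ell(N)=1$. Since $\log N\ll y$, this contradicts Lemma \ref{lem:nonresidue} if $B$ is large enough.

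Adjoining a new element to a subgroup at least doubles its size, so $O(\log|G|)=O(y)$ of the $v_\ell$ already generate $G$. Thus $(z_p)=\prod v_\ell^{b_\ell}$, a nonempty product over $O(y)$ distinct primes $\ell$, with $0<b_\ell<g$. The character $\chi=\prod\chi_\ell^{b_\ell}$ is primitive modulo $q=\prod\ell$ and takes the required values. Its order is $g$ since $\chi(2)=e(1/g)$, and the bounds on $q$ follow from $y<\ell\leq e^{By}$.
\end{proof}

\section{Proof of Theorem 1}

Recall that for a primitive character $\chi\md q$ and every integer $n$,
\[
\sum_{a=1}^q\chi(a)e(an/q)=\overline\chi(n)\tau(\chi),\qquad\text{where }|\tau(\chi)|=\sqrt q.
\]

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $S(x)=\sum_{1\leq a\leq qx}\chi(a)$ for $0\leq x<1$, extended with period $1$. For $n\neq0$,
\[
\int_0^1S(x)e(nx)\,dx=\sum_{a=1}^q\chi(a)\frac{1-e(an/q)}{2\pi in}=-\frac{\tau(\chi)}{2\pi i}\,\frac{\overline\chi(n)}n.
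\]
As in \cite{GL}, we bring in $\psi$ by summing over the fractions $b/m$. The function $T(x)=\sum_{b=1}^m\overline\psi(b)S(x-b/m)$ satisfies $|T|\leq\phi(m)M(\chi)$ and
\[
\int_0^1T(x)e(nx)\,dx=-\frac{\tau(\chi)\tau(\overline\psi)}{2\pi i}\,\frac{\overline\chi(n)\psi(n)}n.
\]
Because $\chi$ and $\psi$ have opposite parity, the right side is even in $n$, so it also equals $\int_0^1T(x)\cos(2\pi nx)\,dx$. Lemma \ref{lem:kernel} and complex conjugation now give \eqref{eq:L}.

To deduce \eqref{eq:D}, put $f=\chi\overline\psi$ and $\delta=1/\log y$. We have the standard bounds
\[
\sum_{p\leq y}\frac{1-p^{-\delta}}p\leq\delta\sum_{p\leq y}\frac{\log p}p\ll1,
\qquad
\sum_{p>y}\frac1{p^{1+\delta}}\leq\delta\sum_p\frac{\log p}{p^{1+\delta}}\ll1.
\]
Hence the Euler product yields
\[
\log\Big|\sum_{n=1}^\infty\frac{f(n)}{n^{1+\delta}}\Big|
=\sum_{p\leq y}\frac{\re f(p)}p+O(1)
=\log\log y-\D(\chi,\psi;y)^2+O(1).\qedhere
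\]
\end{proof}

\section{Proof of Theorem 2}

Following \cite{GS} and \cite{Go}, we take $\chi(p)$ to be a $g$-th root of unity nearest to $\psi(p)$, where $\psi$ has large order. The continuous function $h(w)=\max_{z^g=1}\re(z\overline w)$ has mean value
\[
\frac g{2\pi}\int_{-\pi/g}^{\pi/g}\cos\theta\,d\theta=1-\delta_g
\]
on the unit circle.

\begin{proof}[Proof of Theorem \ref{thm:2}]
We may assume that $\epsilon<1-\delta_g$. Let $m$ be an odd prime and $\psi\md m$ a character of order $m-1$. Then $\psi$ is primitive and odd, and $\psi(1),\dots,\psi(m-1)$ are the $(m-1)$-th roots of unity. By the convergence of Riemann sums, we may fix $m=m(g,\epsilon)$ so large that
\[
\frac1{m-1}\sum_{a=1}^{m-1}h(\psi(a))\geq1-\delta_g-\epsilon.
\]

Let $y$ be a large integer. Put $z_2=e(1/g)$, and for $2<p\leq y$ choose a $g$-th root of unity $z_p$ with $\re(z_p\overline\psi(p))=h(\psi(p))$. Let $\chi\md q$ be the character provided by Lemma \ref{lem:prescribe}. Mertens' estimate for the progressions modulo $m$ gives
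\begin{align*}
\sum_{p\leq y}\frac{\re\chi(p)\overline\psi(p)}p
&=\sum_{a=1}^{m-1}h(\psi(a))\sum_{\substack{p\leq y\\p\equiv a\md m}}\frac1p+O(1)\\
&\geq(1-\delta_g-\epsilon)\log\log y-O_m(1),
\end{align*}
that is, $\D(\chi,\psi;y)^2\leq(\delta_g+\epsilon)\log\log y+O_m(1)$. Having odd order, $\chi$ is even, so \eqref{eq:D} applies. Since $\log\log q\ll_g\log y$, we conclude that
\[
M(\chi)\gg_{g,\epsilon}\sqrt q(\log y)^{1-\delta_g-\epsilon}\gg_g\sqrt q(\log\log q)^{1-\delta_g-\epsilon}.
\]
Finally $q>y$, so the conductors are arbitrarily large.
\end{proof}

\end{document}
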